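\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\R{\mathbf{R}}
\def\E{\mathbf{E}}
\def\P{\mathbf{P}}
\def\1{\mathbf{1}}
\def\LC{\mathcal{L}}
\def\FC{\mathcal{F}}
\def\BC{\mathcal{B}}
\def\HC{\mathcal{H}}
\def\QC{\mathcal{Q}}
\def\WC{\mathcal{W}}
\def\al{\alpha}
\def\ep{\epsilon}
\def\de{\delta}
\def\ka{\varkappa}
\def\si{\sigma}
\def\om{\omega}
\DeclareMathOperator{\dist}{dist}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]

\begin{document}
\title{Uniqueness and mean-field limit for diffusions with common noise interacting through quantiles or market-clearing prices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Crisan, Kurtz and Lee introduced an infinite system of diffusions with common noise, coupled through a quantile of their distribution or through a vector of market-clearing prices. They proved existence and left uniqueness open. We prove strong existence and pathwise uniqueness for Lipschitz coefficients in any dimension, with no ellipticity, under a sharp integral condition on the gaps of the initial law. We also prove convergence of the $N$-particle prices. The rate is $N^{-1/2+o(1)}$ for bounded elliptic coefficients and regular initial laws, whereas for degenerate noise its exponent can decay exponentially in time.
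\end{abstract}

{\bf Key words:} McKean-Vlasov diffusion, common noise, median, quantile, value at risk (VaR), assignment game, pathwise uniqueness, propagation of chaos.

\section{Main results}

Throughout, $|\cdot|$ is the Euclidean norm of a vector or a matrix, $\de_x$ is the unit mass at $x$, and $\WC_p\in[0,\infty]$ is the Wasserstein distance of order $p$ between probability measures on $\R^d$. The time horizon $T<\infty$ is arbitrary. The letters $C,c$ stand for positive constants that may change from line to line.

The quantile of level $\al\in(0,1)$ of a law $\mu$ on $\R$ is
\[
Q_\al(\mu)=\inf\{y:\mu((-\infty,y])\ge\al\}.
\]
For a law on $\R^d$ and $\al\in(0,1)^d$, the vector $Q_\al(\mu)$ consists of the quantiles of the marginals. Our basic example is the nonlinear SDE
\begin{equation}\label{eqMV}
\begin{gathered}
dX_t=b(t,X_t,q_t)\,dt+\si(t,X_t,q_t)\,dW_t+\si_0(t,X_t,q_t)\,dB_t,\\
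q_t=Q_\al(\LC(X_t\,|\,\BC_t)).
\end{gathered}
\end{equation}
Here the individual noise $W$ and the common noise $B$ are independent Brownian motions of any finite dimensions, and $\BC_t$ is the completed filtration of $B$. In the model of \cite{CKL}, $X_t$ is a trader's valuation of the assets and $q_t$ is their price.

We treat two pricing rules at once. Each is given by a finite family $\HC$ of functions on $\R^d$ and by levels $a_h\in(0,1)$, $h\in\HC$. A vector $q$ {\it clears} a law $\mu$ if
\begin{equation}\label{eqclear}
\mu\{x:h(x-q)\ge0\}\ge a_h\quad\text{for all }h\in\HC.
\end{equation}

{\it Quantiles.} The family consists of the functions $y_j$ with levels $1-\al_j$ and $-y_j$ with levels $\al_j$. Then \eqref{eqclear} says that $q$ is a quantile vector of $\mu$.

{\it Assignment prices} (see \cite{SS}, \cite{CKL}). Each trader holds one of $d$ assets, or nothing, which is option $0$. The supplies $\al_0,\dots,\al_d>0$ sum to one. With $y_0=0$, the family consists of
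\[
h_I(y)=\max_{j\in I}y_j-\max_{j\notin I}y_j,\qquad a_{h_I}=\sum_{j\in I}\al_j,
\]
for the nonempty proper subsets $I$ of $\{0,\dots,d\}$. Then \eqref{eqclear} says that every group of options attracts enough traders to absorb its supply.

For $d=1$ the two rules coincide, with $\al=\al_0$. We put $a_*=\min_ha_h$.

Consider any filtered space $(\Omega,\FC_t,\P)$ satisfying the usual conditions. Let it carry an $\FC_t$-Brownian motion $(B,W^1,W^2,\dots)$ and $\FC_0$-measurable independent vectors $\xi^1,\xi^2,\dots$ with law $\mu_0$. An {\it input} is a progressive $\R^d$-valued process $q$ with $\int_0^T|q_t|^2dt<\infty$ a.s. It determines the particles $X^i=X^i[q]$ by
\begin{equation}\label{eqSDE}
dX^i_t=b(t,X^i_t,q_t)\,dt+\si(t,X^i_t,q_t)\,dW^i_t+\si_0(t,X^i_t,q_t)\,dB_t,\quad X^i_0=\xi^i,
\end{equation}
and the measures
\[
\mu^N_t[q]=\frac1N\sum_{i=1}^N\de_{X^i_t[q]},\qquad\mu^\infty_t[q]=\lim_{N\to\infty}\mu^N_t[q],
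\]
the latter whenever the weak limit exists. For $N\le\infty$, an input $q$ {\it solves the $N$-system} if, for every $t$, almost surely $\mu^N_t[q]$ exists and is cleared by $q_t$.

If $q$ is $\BC_t$-progressive, the particles are conditionally i.i.d. and $\mu_t^\infty[q]=\LC(X^1_t\,|\,\BC_t)$. So every solution of \eqref{eqMV} gives a solution of the infinite system. We do not assume, however, that solutions of the infinite system are adapted to $B$, or that they have moments.

Our standing assumption is that $f=(b,\si,\si_0)$ is Borel and
\begin{equation}\label{eqLip}
\begin{gathered}
|f(t,x,q)-f(t,x',q')|\le\ka(|x-x'|+|q-q'|),\\
\int\sup_t|f(t,x,0)|^4\,\mu_0(dx)<\infty.
\end{gathered}
\end{equation}

The decisive property of $\mu_0$ is the size of its gaps. For $\ep<a_*$, an {\it $\ep$-cut} of a law $\mu$ is a pair of Borel sets $(A,A')$ such that
\[
\mu(A)\ge a_h-\ep,\qquad\mu(A')\ge1-a_h-\ep
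\]
for some $h\in\HC$. When $d=1$ we also require that $a_h=\al$ and that $A$ lies to the left of $A'$. Set
\[
\theta_\mu(\ep)=\sup\{\dist(A,A'):(A,A')\text{ is an $\ep$-cut of }\mu\}.
\]
The condition we need is
\begin{equation}\label{eqO}
\int^\infty\frac{\log\theta_{\mu_0}(e^{-p})}{p^2}\,dp=-\infty.
\end{equation}
It holds whenever $\theta_{\mu_0}(\ep)$ is bounded by a positive power of $\ep$. This includes Dirac measures and all positive continuous densities (Proposition \ref{propexamples}). For $d=1$ the definition gives
\[
Q_{\al+\ep}(\mu)-Q_{\al-\ep}(\mu)\le\theta_\mu(\ep)\le Q_{\al+2\ep}(\mu)-Q_{\al-2\ep}(\mu),
\]
so $\theta_{\mu_0}$ can then be replaced in \eqref{eqO} by the interquantile range.

\begin{theorem}\label{th1}
Under \eqref{eqLip} and \eqref{eqO}, the infinite system has a solution $q$, unique up to modification. This solution is a nonanticipating functional of $B$. In particular, \eqref{eqMV} has a pathwise unique strong solution.
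\end{theorem}

The matrices $\si$ and $\si_0$ may degenerate or vanish here. If the individual noise is uniformly elliptic, that is,
\begin{equation}\label{eqell}
\si\si^*(t,x,q)\ge\lambda I\quad\text{for some }\lambda>0,
\end{equation}
then no quantitative information on the gaps is needed.

\begin{theorem}\label{th2}
Under \eqref{eqLip} and \eqref{eqell}, the conclusions of Theorem \ref{th1} hold as soon as $\theta_{\mu_0}(\ep)\to0$ as $\ep\to0$. This is the case for every $\mu_0$ with connected support and, when $d=1$, for every $\mu_0$ with a unique $\al$-quantile.
\end{theorem}

Without ellipticity, the integral test \eqref{eqO} cannot be improved.

\begin{theorem}\label{th3}
Let $d=1$ and $Q_\al(\mu_0)=0$. Suppose that $Q_{\al-\ep}(\mu_0)\ge-\ep^k$ for some $k>0$ and all small $\ep$. Then the equation
\begin{equation}\label{eqexample}
dX_t=Q_\al(\LC(X_t))\,dW_t,\qquad\LC(X_0)=\mu_0,
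\end{equation}
has a unique solution if and only if \eqref{eqO} holds. Otherwise it has a continuum of strong solutions with distinct laws.
\end{theorem}

For instance, let $\mu_0$ spread mass $\al$ uniformly over $[-1,0]$ and put the rest on $(0,\infty)$, with
\[
\mu_0((0,r])=\exp\{-\log(1/r)\,(\log\log(1/r))^\gamma\}
\]
for small $r$, where $\gamma\ge0$. The initial quantile is unique for every $\gamma$, yet \eqref{eqexample} is well posed exactly when $\gamma\le1$.

We turn to finite markets. The $N$-system always has a solution, since a clearing vector can be selected as a Lipschitz function of the positions (Proposition \ref{propclear}). The next result applies to any solution.

\begin{theorem}\label{th4}
Assume the conditions of Theorem \ref{th1} or \ref{th2}, and let $\mu_0$ have a finite fourth moment. Let $q$ solve the infinite system and $q^N$ the $N$-system.

(i) As $N\to\infty$,
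\[
\E\int_0^T|q^N_t-q_t|^2dt+\E\sup_{t\le T}|X^1_t[q^N]-X^1_t[q]|^2\to0.
\]

(ii) If $\theta_{\mu_0}(\ep)=O(\ep^k)$ for some $k>0$, then, with $c,C$ independent of $T$,
\[
\sup_{t\le T}\E|q^N_t-q_t|^2\le C_TN^{-c\exp(-CT)}.
\]

(iii) Let the coefficients be bounded and satisfy \eqref{eqell}, and let $\mu_0$ be a Dirac measure or have a positive continuous density. Then, for every $\gamma>0$,
\[
\sup_{t\le T}\E|q^N_t-q_t|^2\le C_{T,\gamma}N^{-1+\gamma}.
\]
\end{theorem}

The exponent $-1$ in (iii) is best possible, as the sample quantile at $t=0$ already shows. The decay of the exponent in (ii) does occur.

\begin{theorem}\label{th5}
Consider \eqref{eqexample} with $\al=1/2$, and let $\mu_0$ be the average of $\de_0$ and the uniform law on $[0,1]$, so that $\theta_{\mu_0}(\ep)=O(\ep)$. If $q^N_t=Q_{1/2}(\mu^N_t[q^N])$, then for every $T>0$
\[
\liminf_{N\to\infty}\P\Big(\int_0^T|q^N_t-q_t|^2dt\ge N^{-3\exp(-T/16)}\Big)\ge\frac12.
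\]
\end{theorem}

\section{Discussion}

The infinite system, with both pricing rules, is due to Crisan, Kurtz and Lee \cite{CKL}. They obtained existence under nondegeneracy conditions and left uniqueness open; see also the introduction of \cite{HKZ}. Prompted by a question of Kurtz, Kolokoltsov \cite{Ko13} proved well-posedness of \eqref{eqMV} for $\si_0=0$, assuming smooth uniformly elliptic coefficients and an initial law that is a Dirac measure or has a positive continuous density. Hu, Kouritzin and Zheng \cite{HKZ} extended this to chains satisfying a weak H\"ormander condition. Deng and Zhang \cite{DZ} recently treated elliptic H\"older coefficients in dimension one.

These three uniqueness results concern quantiles without common noise, and they rest on two-sided heat kernel bounds. The classical theory with common noise \cite{KX} needs Lipschitz dependence on the law in a Wasserstein distance of finite order, which quantiles lack. Games with quantile interaction and common noise were proposed in \cite{Te}. We know of no earlier general uniqueness theorem or convergence rate for the model of \cite{CKL}. Even for $\si_0=0$, Theorem \ref{th1} removes the nondegeneracy and differentiability assumptions of \cite{Ko13} and \cite{HKZ}.

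As in \cite{Ko13}, we regard the price as an input and look for a fixed point. Densities are replaced by three facts. First, prices are Lipschitz in $\WC_p$, uniformly in $p$, up to the error $\theta_\mu(e^{-p})$. Second, the equation amplifies squared $\WC_p$-distances by a factor of order $e^{Kpt}$ at most, even with common noise. Third, Brownian noise cannot open substantial new gaps in the conditional law. Uniqueness follows on letting $p\to\infty$.

Several tools are borrowed. The passage $p\to\infty$ with a borderline integral test is Yudovich's method for the Euler equations \cite{Yu}. The function $\theta_\mu$ is a version of Gromov's separation distance \cite{Gr}. The third fact above is a quantitative, conditional form of the connectedness of the support of a Wiener functional \cite{Nu}, and we prove it by the Gaussian rotation of Maurey and Pisier \cite{Pi}. In the elliptic case we use Wang's coupling by change of measure \cite{Wa}, and the one-step freezing of coefficients of Fournier and Printems \cite{FP} (see also \cite{DR}). Finite systems are compared with their limit by the synchronous coupling \cite{Sz}.

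Our results do not cover the H\"older coefficients of \cite{DZ} or the stable-like noise of \cite{Ko13}. Condition \eqref{eqO} is necessary in the class of Theorem \ref{th3}, but we do not claim its necessity for every initial law. We also leave open whether $\gamma=0$ is allowed in Theorem \ref{th4} (iii).

Sections \ref{secgap} and \ref{secsens} contain the estimates, and Section \ref{secproof} deduces the theorems.

\section{Estimates for gaps and their consequences}\label{secgap}

Under either pricing rule, each $h\in\HC$ is $2$-Lipschitz and vanishes at $0$, and $-h\in\HC$ with $a_{-h}=1-a_h$. Moreover, for every $u\in\R^d$ there is $h\in\HC$ such that
\begin{equation}\label{eqshift}
h(y-u)\le h(y)-c_d|u|\quad\text{for all }y,\qquad c_d=d^{-3/2}.
\end{equation}
For quantiles, use the coordinate of $u$ with the largest modulus. For assignment prices, order the numbers $u_0=0,u_1,\dots,u_d$. Two consecutive ones differ by at least $c_d|u|$, and we take for $I$ the indices above that gap.

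\begin{prop}\label{propclear}
(i) There is a Borel map $S$ such that $S(\mu)$ clears $\mu$ and, for each $N$, $S(N^{-1}\sum\de_{x^i})$ is Lipschitz in $(x^1,\dots,x^N)$. For quantiles, $S=Q_\al$.

(ii) If $q$ clears $\mu$ and $\ep\le a_*/2$, then
\[
|q|+\theta_\mu(\ep)\le C\min\{1+\WC_2(\mu,\mu_0),\,\WC_2(\mu,\de_0)\}.
\]

(iii) If $q$ clears $\mu$ and $r>2\theta_\mu(\ep)$, then
\begin{equation}\label{eqmargin}
\mu\{x:h(x-q)>r\}<a_h-\ep\quad\text{for all }h\in\HC.
\end{equation}

(iv) Let $\mu,q,r$ satisfy \eqref{eqmargin} with $\ep=e^{-p}$, where $q$ need not clear $\mu$. If $q'$ clears $\mu'$, then
\[
c_d|q-q'|\le r+2e\,\WC_p(\mu,\mu').
\]
In particular, if $q$ clears $\mu$ and $q'$ clears $\mu'$, then
\begin{equation}\label{eqbasic}
c_d|q-q'|\le2\theta_\mu(e^{-p})+2e\,\WC_p(\mu,\mu').
\end{equation}
\end{prop}

\begin{proof}
(i) The case of quantiles is clear. For assignment prices put $x_0=0$ and consider the convex function
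\[
\Phi(q_0,\dots,q_d)=\int\big[\max_{0\le j\le d}(x_j-q_j)-\max_{0\le j\le d}x_j\big]\mu(dx)+\sum_{j=0}^d\al_jq_j.
\]
It is invariant under a common shift of all $q_j$. It is coercive on $\{q_0=0\}$, because $\Phi(sq)/s\to\sum\al_jq_j-\min q_j$ as $s\to\infty$. Its one-sided derivative in the direction $-\1_I$ is $\mu\{h_I(x-q)\ge0\}-a_{h_I}$. So every minimizer clears $\mu$.

Let $S(\mu)$ be the lexicographically least minimizer with $q_0=0$. It is Borel, as $\Phi$ is jointly continuous in $(\mu,q)$. For an empirical measure, we are minimizing $N^{-1}\sum u_i+\sum\al_jq_j$ subject to $u_i+q_j\ge x^i_j$. By duality, the value of a linear program is Lipschitz in its right-hand sides. Applying this to the minimum, and then to the successive coordinates of $S$, gives the Lipschitz property.

(ii) Suppose $\mu(|x|>R)<a_*/2$. Every set of mass at least $a_*/2$ meets the ball $\{|x|\le R\}$. Hence $\theta_\mu(\ep)\le2R$, and \eqref{eqclear} and \eqref{eqshift} with $u=q$ give $c_d|q|\le2R$. Chebyshev's inequality supplies $R$.

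(iii) Otherwise the sets $\{h(x-q)>r\}$ and $\{h(x-q)\le0\}$, in a suitable order, form an $\ep$-cut with distance at least $r/2$.

(iv) Let $(X,X')$ be an optimal coupling of $\mu$ and $\mu'$, and choose $h$ from \eqref{eqshift} with $u=q'-q$. With probability at least $a_h$,
\begin{equation}\label{eqcompare}
0\le h(X'-q')\le h(X-q)+2|X-X'|-c_d|q-q'|.
\end{equation}
The event $|X-X'|>e\WC_p(\mu,\mu')$ has probability at most $e^{-p}$, and the event $h(X-q)>r$ has probability less than $a_h-e^{-p}$. So \eqref{eqcompare} holds at some point outside both events.
\end{proof}

\begin{prop}\label{propexamples}
(i) Let $D$ be a connected Borel set with $\mu(D)>1-a_*$, and let every open ball of radius $r$ centered in $D$ have mass at least $m(r)$. Then $\theta_\mu(\ep)\le2r$ whenever $\ep<\mu(D)-1+a_*$ and $2\ep<m(r)$.

(ii) If $\mu$ has connected support, then $\theta_\mu(\ep)\to0$ as $\ep\to0$.
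\end{prop}

\begin{proof}
(i) Both sets of an $\ep$-cut $(A,A')$ meet $D$. If their distance exceeded $2r$, some $x\in D$ would have $\dist(x,A)=r$. The open ball of radius $r$ about $x$ would miss both sets and so have mass at most $2\ep$.

(ii) Suppose there are $\ep_n$-cuts $(A_n,A_n')$ with $\ep_n\to0$ and distances at least $\rho>0$. A subsequence of the functions $\min(1,\dist(\cdot,A_n)/\rho)$ converges locally uniformly to a continuous $g$ with $\int g(1-g)\,d\mu=0$ and $0<\int g\,d\mu<1$. Then $g$ takes exactly the two values $0$ and $1$ on the support, which is impossible.
\end{proof}

We now study how gaps evolve. For any input and any stopping time $\tau\le T$, the Burkholder and Gronwall inequalities give
\begin{equation}\label{eqmoment}
\E\sup_{s\le\tau}|X^i_s[q]-\xi^i|^4\le C+C\,\E\Big(\int_0^\tau|q_s|^2ds\Big)^2.
\end{equation}
Let $\QC$ be the class of $\BC_t$-progressive inputs with $\E\int_0^T|q_t|^4dt\le M_0$, for a fixed $M_0$. In the rest of this section $q\in\QC$ and $\mu_t=\mu_t^\infty[q]$. All constants are uniform in $q\in\QC$ and $t\le T$.

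Since $q$ is a functional of $B$, It\^o's theory and Kolmogorov's criterion provide a Borel map $\Psi_t$, continuous in its first argument, such that the solution of \eqref{eqSDE} with initial value $\xi$ and individual noise $W$ is $\Psi_t(\xi,W,B)$. Write $X^x_t=\Psi_t(x,W,B)$. For $d=1$ this is nondecreasing in $x$, because two solutions that meet stay together.

It\^o's formula gives $\|X^x_t-X^y_t\|_{L^n}\le e^{Cn}|x-y|$ for real $n\ge2$. Chaining along dyadic grids multiplies this by at most $C\sum_j2^{jd/n-j}$. Thus, for $n\ge2d$,
\begin{equation}\label{eqosc}
\Big\|\sup_{|y-x|\le\rho}|X^y_t-X^x_t|\Big\|_{L^n}\le e^{Cn}\rho.
\end{equation}

By $\P^B,\E^B$ we mean integration over all other variables with the path of $B$ fixed. Cuts of $\mu_t$ are considered for a fixed path, so they need not depend measurably on it. We estimate $\theta_{\mu_t}(\ep)$ by $\BC_T$-measurable majorants, and its moments are understood as those of the least such majorant.

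The next statement says that a gap in $\mu_t$ must come from the initial law: the side on which a particle ends is almost determined by its starting point.

\begin{prop}\label{proppull}
For small $\eta>0$ there is a $\BC_T$-measurable $U\ge0$ with $\E U^2\le C\eta$ such that the following holds for almost every $B$. Let $(A,A')$ be an $\eta^3$-cut of $\mu_t$ with distance $r>U$, and put
\[
g(x)=\P^B(X^x_t\in A),\qquad g'(x)=\P^B(X^x_t\in A').
\]
Then $\int g(1-g)\,d\mu_0\le5\eta$, and the sets $G=\{g\ge3/4\}$ and $G'=\{g'\ge3/4\}$ form a $21\eta$-cut of $\mu_0$.
\end{prop}

\begin{proof}
Let $\xi$ have law $\mu_0$, let $W'$ be an independent copy of $W$, and set
\[
Z^\phi=\Psi_t(\xi,W\cos\phi+W'\sin\phi,B),\qquad0\le\phi\le\pi/2.
\]
Given $B$, each $Z^\phi$ has law $\mu_t$. Given $(\xi,B)$, the vectors $Z^0$ and $Z^{\pi/2}$ are independent. Viewed as an equation driven by $(W,W',B)$, the equation for $Z^\phi$ has diffusion matrix $(\si\cos\phi,\si\sin\phi,\si_0)$. Hence \eqref{eqLip}, \eqref{eqmoment} and Gronwall's lemma give
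\[
\E|Z^\phi-Z^{\phi'}|^2\le C|\phi-\phi'|^2.
\]

Take $M=\lceil\eta^{-2}\rceil$, $\phi_j=j\pi/(2M)$ and $V=\max_{1\le j\le M}|Z^{\phi_j}-Z^{\phi_{j-1}}|$. Then $\E V^2\le C/M$, so $U=(\E^BV^2/\eta)^{1/2}$ satisfies $\E U^2\le C\eta$.

If $Z^0\in A$ and $Z^{\pi/2}\notin A$, then either some $Z^{\phi_j}$ with $j\ge1$ lies outside $A\cup A'$, or $V\ge r$. Therefore
\[
\int g(1-g)\,d\mu_0=\P^B(Z^0\in A,\ Z^{\pi/2}\notin A)\le2\eta^3M+\eta\le5\eta.
\]
Outside $G$ we have $g\le4g(1-g)$, so $\mu_0(G)\ge\mu_t(A)-20\eta$. The same argument applies to $G'$. Finally,
\begin{equation}\label{eqhalf}
\P^B(X^x_t\in A,\ X^y_t\in A')\ge1/2\quad\text{for }x\in G,\ y\in G'.
\end{equation}
For $d=1$, this and the monotonicity of the flow put $G$ to the left of $G'$.
\end{proof}

The quantity that enters the fixed point argument is
\[
\om(t,p)=e^{-p}+\sup_{q\in\QC}\E\,\theta_{\mu^\infty_t[q]}(2e^{-p})^2.
\]
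It is defined for large $p$ and is nonincreasing in $p$.

\begin{prop}\label{propgap}
(i) For all large $p$ and all $t\le T$,
\[
\om(t,p)\le e^{C\sqrt p}\big(e^{-p/4}+\theta_{\mu_0}(e^{-p/5})^2\big).
\]

(ii) Under the conditions of Theorem \ref{th2}, for every $\de>0$ there are $C,c,p_0$ such that $\om(t,p)\le Ce^{-cp}$ for $p\ge p_0$ and $\de/p\le t\le T$.
\end{prop}

\begin{proof}
Put $\eta=e^{-p/4}$. For large $p$ we have $2e^{-p}\le\eta^3$ and $23\eta\le e^{-p/5}$. We keep the notation of Proposition \ref{proppull}.

(i) Let $n=\sqrt{\log(1/\eta)}$ and $\rho=\theta_{\mu_0}(23\eta)+\eta$. Denote the supremum in \eqref{eqosc} by $O(x)$, and put
\[
U'=\Big(\frac1\eta\int\E^B[O(x)^n]\,\mu_0(dx)\Big)^{1/n}.
\]
Since $\eta^{-1/n}=e^n$, we have $\|U'\|_{L^2}\le\|U'\|_{L^n}\le e^{Cn}\rho$. It suffices to show that $\theta_{\mu_t}(\eta^3)\le\max(U,U')$.

Suppose that an $\eta^3$-cut has distance $r>\max(U,U')$. The set
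\[
D=\{x:\E^B[O(x)^n]\ge r^n/2\}
\]
has $\mu_0$-mass at most $2\eta$. By \eqref{eqhalf}, $|x-y|>\rho$ for all $x\in G\setminus D$ and $y\in G'$. So $(G\setminus D,G')$ is a $23\eta$-cut of $\mu_0$ with distance at least $\rho$. This contradicts the choice of $\rho$.

(ii) Put $\tau=\de/p\le t$ and $\rho=(\lambda\de/32)^{1/2}$. We first compare the conditional laws started from points $x,y$ with $|x-y|\le\rho$.

Let $\tilde X$ start from $y$ and solve the same equation as $X^x$, with the extra drift $D_s/\tau$, where
\[
D_s=\frac{\tau}{\tau-s}(X^x_s-\tilde X_s).
\]
Switch this drift off at $\zeta=\tau\wedge\inf\{s:|D_s|\ge2\rho\}$. In the equation for $D$ the singular terms cancel, and before $\zeta$ its drift and diffusion coefficients are bounded by $\ka|D_s|\le2\ka\rho$. The exponential martingale inequality gives $\P(\zeta<\tau)\le Ce^{-c/\tau}$. On $\{\zeta=\tau\}$ the two processes meet at time $\tau$, so $\tilde X_t=X_t^x$.

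The process $\tilde X$ solves the original equation driven by $W+\int u_s\,ds$ and $B$, where
\[
u_s=\1_{s<\zeta}\,[\si^*(\si\si^*)^{-1}](s,\tilde X_s,q_s)\frac{D_s}\tau,\qquad\int|u_s|^2ds\le\frac{4\rho^2}{\lambda\tau}=\frac p8.
\]
Let $R_\pm$ be the terminal values of the stochastic exponentials of $\pm\int u\,dW$. Neither change of measure alters the law of $B$. By Girsanov's theorem,
\[
\E^B[R_-\1_A(\tilde X_t)]=\P^B(X^y_t\in A),\qquad\E^BR_-^{-1}\le e^{p/8}\,\E^BR_+=e^{p/8}.
\]
Define
\[
F(x,y)=\sup_A\big[\P^B(X^x_t\in A)-e^{p/16}\,\P^B(X^y_t\in A)^{1/2}\big]\ge0.
\]
The supremum over Borel sets equals the supremum over a countable generating algebra, so $F$ is jointly measurable in $(x,y,B)$. By the Cauchy-Schwarz inequality, $F(x,y)\le\P^B(\zeta<\tau)$ a.s. Hence
\[
\bar F=\iint_{|x-y|\le\rho}F(x,y)\,\mu_0(dx)\mu_0(dy)\quad\text{satisfies}\quad\E\bar F\le Ce^{-cp}.
\]

Next choose $\ep_0$ with $\theta_{\mu_0}(3\ep_0)<\rho/3$. Choose $m$ disjoint cells of diameter at most $\rho/3$ with total $\mu_0$-mass at least $1-\ep_0$, and put $c_0=\ep_0/m$. These choices do not depend on $p$.

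Suppose $\theta_{\mu_t}(\eta^3)>U$. For large $p$, Proposition \ref{proppull} gives an $\ep_0$-cut $(G,G')$ of $\mu_0$. From each of $G,G'$ keep only those intersections with cells that have mass at least $c_0$. What remains is a $3\ep_0$-cut, so its distance is less than $\rho/3$. Thus there are $G_1\subset G$ and $G_1'\subset G'$, both of mass at least $c_0$, with $|x-y|\le\rho$ on $G_1\times G_1'$. On this product,
\[
3/4\le F(x,y)+e^{p/16}g(y)^{1/2}.
\]
On $G'$ we have $g\le1/4$, so $\int_{G'}g\,d\mu_0\le7\eta$. Averaging over $G_1\times G_1'$ gives
\[
3/4\le c_0^{-2}\bar F+(7e^{-p/8}/c_0)^{1/2}.
\]
For large $p$ this forces $\bar F\ge c_0^2/2$, an event of probability at most $Ce^{-cp}$. Off this event $\theta_{\mu_t}(\eta^3)\le U$. On it we use the Cauchy-Schwarz inequality and the bound $\E\,\theta_{\mu_t}(\eta^3)^4\le C$, which follows from Proposition \ref{propclear} (ii) and \eqref{eqmoment}.
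\end{proof}

The following two-sided estimates are needed only for Theorem \ref{th4} (iii). Roughly speaking, they say that a layer of width $r$ around the price carries mass $r^{1+o(1)}$.

\begin{prop}\label{proptwosided}
Let the coefficients be bounded.

(i) If $\mu_0$ is a Dirac measure or has a positive continuous density, then $\E\,\theta_{\mu_t}(\ep)^n\le C_n\ep^{n-1}$ for $n\ge2$ and small $\ep$.

(ii) If \eqref{eqell} holds, then for $\gamma\in[0,1)$, $h\in\HC$, $s<t$ and $r>0$,
\[
\P\big(|h(X^i_t[q]-q_t)|\le r\,\big|\,\FC_s\big)\le C_\gamma\frac{r^\gamma}{t-s}.
\]
\end{prop}

\begin{proof}
(i) Take a closed ball of $\mu_0$-mass at least $1-a_*/4$, and let $\xi,\xi'$ be independent with law $\mu_0$ conditioned on this ball. The law of $\xi^\phi=\xi\cos^2\phi+\xi'\sin^2\phi$ is at most $C_1\mu_0$, uniformly in $\phi$. This is trivial for a Dirac measure. Otherwise, $\xi^\phi$ lies in the ball and its density is at most $2^d$ times the maximal density of $\xi$.

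Define $Z^\phi$ and $V$ as in the proof of Proposition \ref{proppull}, with $\xi^\phi$ in place of $\xi$ and with $M=\lfloor a_*^2/(16C_1\ep)\rfloor$. The conditional law of $Z^\phi$ is at most $C_1\mu_t$, and $Z^0,Z^{\pi/2}$ are now independent given $B$. As $\si$ is bounded, $\|Z^\phi-Z^{\phi'}\|_{L^n}\le C_n|\phi-\phi'|$, whence $\E V^n\le C_nM^{1-n}$.

For an $\ep$-cut $(A,A')$ of $\mu_t$ with distance $r>0$ and $\ep\le a_*/4$, we get
\[
a_*^2/4\le\P^B(Z^0\in A,\ Z^{\pi/2}\in A')\le2C_1M\ep+r^{-1}\E^BV.
\]
So $r\le8a_*^{-2}\E^BV$, which proves (i).

(ii) Write $X=X^i[q]$. Each value $h(y)$ has the form $y_j-y_k$ with $0\le j\ne k\le d$ and $y_0=0$. It is therefore enough to prove, for a fixed vector $\ell\ne0$, that
\begin{equation}\label{eqanti}
\P\big(|\ell\cdot X_t-Y|\le r\,\big|\,\FC_s\big)\le C_\gamma\frac{r^\gamma}{t-s}
\end{equation}
for all $s<t\le T$, $r>0$ and $\BC_T$-measurable $Y$. This is trivial for $\gamma=0$. We show that it passes from $\gamma$ to $1/4+\nu\gamma$ for any $\nu\in(0,3/4)$. Iteration then reaches every exponent below one.

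Put $\tau=r^{3/2}$. We may assume that $r\le1$ and $t-s>2\tau$, as the claim is trivial otherwise. Let $\hat X$ be obtained from $X_t$ by freezing the spatial argument of the coefficients at $X_{t-\tau}$ on $[t-\tau,t]$. Given $\FC_s$, the $L^n$-norms of $X_t-\hat X$ and $X_t-X_{t-\tau}$ are at most $C_n\tau$ and $C_n\sqrt\tau$, respectively. So, outside an event of conditional probability at most $Cr$, the event in \eqref{eqanti} implies
\[
|\ell\cdot\hat X-Y|\le2r\quad\text{and}\quad|\ell\cdot X_{t-\tau}-Y|\le2r^\nu.
\]
The second event belongs to $\FC_{t-\tau}\vee\BC_T$. Given this $\sigma$-field, $\ell\cdot\hat X$ is Gaussian with variance at least $\lambda|\ell|^2\tau$, so the first event has probability at most $Cr/\sqrt\tau=Cr^{1/4}$. Applying \eqref{eqanti} at time $t-\tau$ gives the bound $Cr^{1/4+\nu\gamma}/(t-s)+Cr$, as required.
\end{proof}

\section{Sensitivity analysis for particle systems}\label{secsens}

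We begin with a priori bounds. Define the Picard iterates by
\[
q^{(0)}=0,\qquad q^{(n+1)}_t=S(\mu_t^\infty[q^{(n)}]).
\]
They are $\BC_t$-progressive, since the conditional laws have weakly continuous adapted versions.

\begin{prop}\label{propapriori}
The bound $\sup_t\E|q_t|^4\le C$ holds for all Picard iterates and all solutions of the infinite system. If $\mu_0$ has a finite fourth moment, it also holds for all solutions of the $N$-systems, uniformly in $N$.
\end{prop}

\begin{proof}
For a solution, let $\tau_k$ be the first time at which $\int_0^t|q_s|^2ds$ reaches $k$. Wasserstein distances are lower semicontinuous under weak convergence. So, for the infinite system, Proposition \ref{propclear} (ii) gives
\[
|q_t|^4\le C+C\liminf_N\frac1N\sum_{i\le N}|X^i_t-\xi^i|^4.
\]
For a finite system it gives $|q_t|^4\le CN^{-1}\sum|X_t^i|^4$. In both cases, by Fatou's lemma and \eqref{eqmoment}, the function $u_k(t)=\E[|q_t|^4\1_{t\le\tau_k}]$ is bounded and satisfies $u_k(t)\le C+C\int_0^tu_k(s)\,ds$. Apply Gronwall's lemma and let $k\to\infty$. For the iterates, use induction in the inequality
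\[
\E|q^{(n+1)}_t|^4\le C+C\int_0^t\E|q^{(n)}_s|^4ds.\qedhere
\]
\end{proof}

For $u=(u_1,\dots,u_N)$ write $\|u\|_p=(N^{-1}\sum|u_i|^p)^{1/p}$. The point of the next estimate is that its growth rate is linear in $p$ and independent of $N$.

\begin{prop}\label{propsens}
Let $q,q'$ be inputs for which $z(t)=\E|q_t-q'_t|^2$ is bounded, and let $\Delta_t=(X^i_t[q']-X^i_t[q])_{i\le N}$. There is $K=K(\ka)$ such that, for $p\ge2$,
\[
\E\|\Delta_t\|_p^2\le J_pz(t):=Kp\int_0^te^{Kp(t-s)}z(s)\,ds.
\]
Consequently,
\begin{equation}\label{eqsens}
\E\,\WC_p(\mu^N_t[q],\mu^N_t[q'])^2\le J_pz(t),
\end{equation}
also for $N=\infty$ when the limits exist. Moreover, with $C=C(\ka,T)$,
\begin{equation}\label{eqincr}
\E\|\Delta_t-\Delta_s\|_p^2\le Cp\int_s^t(J_pz+z)(v)\,dv,\qquad s\le t.
\end{equation}
\end{prop}

\begin{proof}
Let $u_i$ be It\^o processes with drifts $\beta_i$ and diffusion matrices $\gamma_i$ with respect to all the noises together. Apply It\^o's formula to $(\ep+\|u\|_p^p)^{2/p}$. The outer function is concave, so the term with its second derivative can be dropped. This is the only term containing covariations of different particles. By H\"older's inequality, the remaining drift is at most
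\begin{multline*}
(\ep+\|u\|_p^p)^{2/p-1}\frac1N\sum_i\big(2|u_i|^{p-1}|\beta_i|+(p-1)|u_i|^{p-2}|\gamma_i|^2\big)\\
\le2\|u\|_p\|\beta\|_p+p\|\gamma\|_p^2.
\end{multline*}
If $u(s)=0$, localization and the limit $\ep\to0$ give
\begin{equation}\label{eqIto}
\E\|u(t)\|_p^2\le\E\int_s^t\big(2\|u\|_p\|\beta\|_p+p\|\gamma\|_p^2\big)\,dv.
\end{equation}

For $u=\Delta$, both $\|\beta\|_p$ and $\|\gamma\|_p$ are at most $\ka(\|\Delta\|_p+|q-q'|)$. The function $y(t)=\E\|\Delta_t\|_p^2$ is bounded, by the usual $L^2$ estimate, and satisfies $y(t)\le Kp\int_0^t(y+z)\,ds$. Gronwall's lemma proves the first claim, and with it \eqref{eqsens} for finite $N$. Lower semicontinuity and Fatou's lemma give the case $N=\infty$.

For \eqref{eqincr}, use Minkowski's inequality on the drift part of $\Delta_t-\Delta_s$ and \eqref{eqIto} on its martingale part.
\end{proof}

Note that $J_pz(t)$ is nondecreasing in both $p$ and $t$, and that
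\begin{equation}\label{eqJ}
\frac d{dt}J_pz=Kp\,(J_pz+z)\quad\text{a.e.}
\end{equation}
The following statement takes the place of a contraction estimate.

\begin{prop}\label{propYud}
Let $z\ge0$ be bounded and measurable, and let $\psi$ be positive and nonincreasing. Suppose that
\[
z(t)\le K_1J_pz(t)+\psi(p),\qquad t\in[0,T],\quad p_0\le p\le P.
\]

(i) If $P=\infty$ and $\int^\infty p^{-2}\log\psi(p)\,dp=-\infty$, then $z=0$.

(ii) If $\psi(p)=Me^{-kp}$ and $P$ is large enough, then
\[
z(t)\le(K_1+1)M\exp(-cPe^{-CT}),
\]
where $c,C$ depend only on $K,K_1,k$.
\end{prop}

\begin{proof}
Put $K_2=K(1+K_1)$. By \eqref{eqJ},
\[
J_pz(t)+\psi(p)\le e^{K_2p(t-s)}\big(J_pz(s)+\psi(p)\big),\qquad s\le t.
\]
Let $\psi_j=\psi(2^j)$ and $\tau_j=\log(\psi_{j-1}/\psi_j)/(2^{j+1}K_2)$. If $J_{2^j}z(s)\le\psi_j$, then at $t=\min(s+\tau_j,T)$ we have
\[
J_{2^{j-1}}z(t)\le J_{2^j}z(t)\le2\sqrt{\psi_{j-1}\psi_j}-\psi_j\le\psi_{j-1}.
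\]
Starting from $J_{2^n}z(0)=0$ and lowering the exponent step by step, we obtain
\begin{equation}\label{eqsteps}
z\le(K_1+1)\psi_m\quad\text{if}\quad p_0\le2^m\le2^n\le P\quad\text{and}\quad\sum_{m<j\le n}\tau_j\ge T.
\end{equation}

In case (i), $\sum_j2^{-j}\log(1/\psi_j)=\infty$, so $\psi_j\to0$. Interchanging the order of summation gives
\[
\sum_{j>m}2^{-j}\log\frac{\psi_{j-1}}{\psi_j}=\frac12\sum_{j>m}2^{-j}\log\frac{\psi_m}{\psi_j}=\infty.
\]
Hence \eqref{eqsteps} applies to every large $m$, and $z=0$.

In case (ii), $\tau_j=k/(4K_2)$. Take $n=\lfloor\log_2P\rfloor$ and $m=n-\lceil4K_2T/k\rceil$.
\end{proof}

\begin{prop}\label{propzero}
Assume the conditions of Theorem \ref{th1} or \ref{th2}. If a bounded measurable $z\ge0$ satisfies
\begin{equation}\label{eqmaster}
z(t)\le K_1J_pz(t)+C\om(t,p)
\end{equation}
for all $t\in(0,T]$ and $p\ge p_0$, then $z=0$ on $(0,T]$.
\end{prop}

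\begin{proof}
We may set $z(0)=0$. Under \eqref{eqO}, the function $L(p)=-\log\theta_{\mu_0}(e^{-p})$ is nondecreasing and $\int^\infty L(p)p^{-2}dp=\infty$. The integral of $\min(p,L(p))p^{-2}$ also diverges. Indeed, either $L(p)<p$ for all large $p$, or there are arbitrarily large $p'$ with $L(p')\ge p'$, and each interval $[p',2p']$ contributes at least $1/2$. By Proposition \ref{propgap} (i),
\[
\log\sup_t\om(t,p)\le C\sqrt p-\min(p/5,L(p/5))
\]
for large $p$. So Proposition \ref{propYud} (i) applies with $\psi(p)=C\sup_t\om(t,p)$.

Under the conditions of Theorem \ref{th2}, choose $\de>0$ with $K_1(e^{K\de}-1)\le1/2$. For small $t$, use \eqref{eqmaster} with $p=\de/t$, together with Proposition \ref{propgap} (ii). This gives
\[
z(t)\le\tfrac12\sup_{s\le t}z(s)+Ce^{-c\de/t},
\]
and hence $z(t)\le2Ce^{-c\de/t}$. Thus $z(t)\le2Ce^{-cp}$ for $t\le\de/p$ and large $p$. For $t\ge\de/p$ we have $\om(t,p)\le Ce^{-cp}$. So Proposition \ref{propYud} (i) applies with $\psi(p)=C'e^{-cp}$.
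\end{proof}

\section{Proof of the Theorems}\label{secproof}

Fix $M_0$ so large that $\QC$ contains all the Picard iterates. This is possible by Proposition \ref{propapriori}.

\medskip
{\it Proof of Theorems \ref{th1} and \ref{th2}.}

Let $z_{n,m}(t)=\E|q^{(n)}_t-q^{(m)}_t|^2$. These functions are uniformly bounded. By \eqref{eqbasic} and \eqref{eqsens},
\[
z_{n+1,m+1}(t)\le K_1J_pz_{n,m}(t)+C\om(t,p),\qquad K_1=8e^2/c_d^2.
\]
By Fatou's lemma, $z=\limsup_{n,m\to\infty}z_{n,m}$ satisfies \eqref{eqmaster}, so it vanishes on $(0,T]$. Therefore $q^{(n)}$ converges in $L^2(dt\times\P)$ to some $\bar q\in\QC$.

Put $q_t=S(\mu_t^\infty[\bar q])$. The same two estimates give
\[
\limsup_n\E|q^{(n+1)}_t-q_t|^2\le C\om(t,p).
\]
For $t>0$ the right-hand side tends to zero as $p\to\infty$. Hence $q=\bar q$ almost everywhere, and $\mu_t^\infty[q]=\mu_t^\infty[\bar q]$ for all $t$. So $q$ solves the infinite system. By construction it is a nonanticipating functional of $B$, the same on every probability space.

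Now let $q'$ be any solution of the infinite system, and let $z(t)=\E|q_t-q_t'|^2$. This is bounded by Proposition \ref{propapriori}. Apply \eqref{eqbasic} with $\mu=\mu_t^\infty[q]$ and $\mu'=\mu_t^\infty[q']$. Only the gaps of $\mu$ enter that inequality, so $q'$ need not be adapted to $B$. Together with \eqref{eqsens}, it yields \eqref{eqmaster}, and so $z=0$ on $(0,T]$. At $t=0$ both vectors clear $\mu_0$, and they coincide by \eqref{eqbasic} with $p\to\infty$.

The last sentence of Theorem \ref{th2} follows from Proposition \ref{propexamples} (ii) and from the comparison of $\theta_\mu$ with the interquantile range. \qed

\medskip
{\it Proof of Theorem \ref{th3}.}

If \eqref{eqO} holds, Theorem \ref{th1} applies. Suppose that it fails. Let $\xi$ have law $\mu_0$, let $Z$ be an independent standard normal variable, and set
\[
m(v)=Q_\al(\LC(\xi+\sqrt vZ)).
\]
Then $m(0)=0$, $m$ is continuous for $v>0$, and $m(v)^2\le C(1+v)$. Any solution of $v_t=\int_0^tm(v_s)^2ds$ gives the solution $X_t=\xi+\int_0^tm(v_s)\,dW_s$ of \eqref{eqexample}. We shall prove that
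\begin{equation}\label{eqnonosgood}
\int_{0+}\frac{dv}{m(v)^2}<\infty.
\end{equation}
Separation of variables then gives a global solution with $v_t>0$ for $t>0$, and its delays $v_{(t-s)^+}$, $0\le s<T$, give the required continuum.

Let $L(p)=-\log[Q_{\al+e^{-p}}(\mu_0)-Q_{\al-e^{-p}}(\mu_0)]$. This function is nondecreasing and $\int^\infty L(p)p^{-2}dp<\infty$, so $L(p)=o(p)$. By the assumption on the left quantiles, $Q_{\al+e^{-p}}(\mu_0)\ge e^{-L(p)}/2$ for large $p$. In particular, $\mu_0((-\infty,0])=\al$.

Suppose that
\begin{equation}\label{eqrange}
e^{-kp/2}\le r\le e^{-L(p)}/10,\qquad v=8r^2/p.
\end{equation}
Then $\mu_0((0,5r))\le e^{-p}$ and $\mu_0([-r,0])\ge e^{-p/2}$. For large $p$ it follows that
\begin{align*}
\P(\xi+\sqrt vZ\le r)-\al&\le e^{-p}+\P(Z\ge\sqrt{2p})-e^{-p/2}\,\P(Z>\sqrt{p/2})\\
&\le2e^{-p}-e^{-5p/6}<0.
\end{align*}
Thus $m(v)^2\ge r^2=pv/8$.

Put $w_n=0.08\cdot2^{-n}e^{-2L(2^n)}$, which decreases to zero. Since $L(p)=o(p)$, for large $n$ every $v\in[w_{n+1},w_n]$ satisfies \eqref{eqrange} with $p=2^n$ and $r=\sqrt{pv/8}$. Hence
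\[
\int_{w_{n+1}}^{w_n}\frac{dv}{m(v)^2}\le\frac8{2^n}\big(\log2+2L(2^{n+1})-2L(2^n)\big).
\]
These bounds are summable, which proves \eqref{eqnonosgood}. \qed

\medskip
{\it Proof of Theorem \ref{th4} (i), (ii).}

Write $\mu_t=\mu_t^\infty[q]$ and $z_N(t)=\E|q^N_t-q_t|^2$. Let $\Theta$ be the least $\BC_T$-measurable majorant of $\theta_{\mu_t}(2e^{-p})$, and put $r=2\Theta+e^{-p}$. By Proposition \ref{propclear} (iii), the triple $(\mu_t,q_t,r)$ satisfies \eqref{eqmargin} with $\ep=2e^{-p}$.

Given $B$, the measure $\mu^N_t[q]$ is the empirical measure of an i.i.d. sample from $\mu_t$. By Chebyshev's inequality, the triple $(\mu^N_t[q],q_t,r)$ satisfies \eqref{eqmargin} with $\ep=e^{-p}$, except on an event of probability at most $Ce^{2p}/N$.

Off this event, apply Proposition \ref{propclear} (iv) with $\mu'=\mu^N_t[q^N]$, and then \eqref{eqsens}. The event itself contributes at most $Ce^pN^{-1/2}$ to $z_N(t)$, by Proposition \ref{propapriori}. Therefore
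\[
z_N(t)\le K_1J_pz_N(t)+C\om(t,p),\qquad p_0\le p\le\tfrac14\log N.
\]

It follows that $\limsup_Nz_N$ satisfies \eqref{eqmaster} and vanishes on $(0,T]$. Bounded convergence and the usual $L^2$ estimate for \eqref{eqSDE} give (i).

Under the assumption of (ii), Proposition \ref{propgap} (i) gives
\[
\om(t,p)\le C_Te^{-p\min(1,k)/5}.
\]
Now apply Proposition \ref{propYud} (ii) with $P=\frac14\log N$, noting that $K$ and $K_1$ do not depend on $T$. \qed

\medskip
{\it Proof of Theorem \ref{th4} (iii).}

We work with the exponent $p=\beta\log N$, for a small fixed $\beta>0$, so that $e^{CpT}$ is a small power of $N$. To make this possible we give extra weight to the particles near the price. Below, $N$ is large depending on $\beta$, and constants without a subscript do not depend on $\beta$. Write $z=z_N$ and $\Delta^i=X^i[q^N]-X^i[q]$, and fix $t$.

{\it Step 1: there are enough particles near the price.} Consider the dyadic numbers $\ep\in[N^{-1/2+\beta},N^{-\beta}]$. By Proposition \ref{proptwosided} (i), the inequality $2\theta_{\mu_t}(\ep)<\ep N^\beta$ fails with probability at most $C_n\ep^{-1}N^{-n\beta}$, for any $n\ge2$. When it holds, Proposition \ref{propclear} (iii) and Hoeffding's inequality give
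\[
\mu^N_t[q]\{x:h(x-q_t)>\ep N^\beta\}\le a_h-\ep/2,
\]
except with conditional probability at most $\exp(-N^{2\beta}/2)$. Take the union over $\ep$ and $h$. We find an event $\Gamma$ of probability at least $1-N^{-2}$ on which
\begin{equation}\label{eqenough}
\mu^N_t[q]\{x:h(x-q_t)>r\}\le a_h-\tfrac14N^{-\beta}\min(r,1)
\end{equation}
for all $h\in\HC$ and all $r\ge r_N:=2N^{-1/2+2\beta}$.

{\it Step 2: a weighted bound for the price.} Define
\[
w_i=1+\sum_{h\in\HC}\frac1{\max(|h(X^i_t[q]-q_t)|,1/N)},\qquad
\|u\|_{p,w}^p=\frac1N\sum_iw_i|u_i|^p.
\]
Put $r=c_d|q^N_t-q_t|/2$, and suppose that $\Gamma$ occurs and $r\ge r_N$. Choose $h$ from \eqref{eqshift} with $u=q^N_t-q_t$, and let $H_i=h(X^i_t[q]-q_t)$.

As in \eqref{eqcompare}, a fraction at least $a_h$ of the indices satisfy $H_i+2|\Delta^i_t|\ge2r$. By \eqref{eqenough}, a fraction at least $\frac14N^{-\beta}\min(r,1)$ satisfy both this inequality and $H_i\le r$. For these indices,
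\[
2|\Delta^i_t|\ge m_i:=\max(r,|H_i|),\qquad w_i\ge\max(1,1/m_i),
\]
so that $w_i(2|\Delta^i_t|)^p\ge r^p/\min(r,1)$. Summing gives $2^p\|\Delta_t\|_{p,w}^p\ge\frac14N^{-\beta}r^p$. Since $N^{\beta/p}=e$, we conclude that $r\le r_N+4e\|\Delta_t\|_{p,w}$ on $\Gamma$. Using Proposition \ref{propapriori} off $\Gamma$, we obtain
\begin{equation}\label{eqweighted}
z(t)\le C\,\E\|\Delta_t\|_{p,w}^2+CN^{-1+4\beta}.
\end{equation}

{\it Step 3: removing the weights.} Integrating the bound of Proposition \ref{proptwosided} (ii), with $\gamma=1-\beta$, gives
\[
\E(w_i\,|\,\FC_s)\le\frac{C_\beta N^\beta}{t-s}\le\frac{N^{2\beta}}{t-s},\qquad s<t.
\]
By the conditional Jensen inequality, every $\FC_s$-measurable $u$ satisfies
\begin{equation}\label{equnweight}
\E\|u\|_{p,w}^2\le e^4(t-s)^{-2/p}\,\E\|u\|_p^2.
\end{equation}

As $\Delta_0=0$, we may assume that $t>0$. For a constant $\de\in(0,1)$ to be chosen, put $\tau=\min(t,\de/p)$ and $t_j=t-2^{-j}\tau$. Decompose
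\[
\Delta_t=\Delta_{t_0}+\sum_{j\ge1}(\Delta_{t_j}-\Delta_{t_{j-1}}).
\]
For large $N$ we have $p\ge4$ and $(p/\de)^{2/p}\le2$. If $\tau=t$, then $\Delta_{t_0}=0$. Otherwise \eqref{equnweight} gives $\E\|\Delta_{t_0}\|_{p,w}^2\le CJ_pz(t)$. With $z^*(t)=\sup_{s\le t}z(s)$, estimates \eqref{eqincr} and \eqref{equnweight} give
\begin{align*}
\E\|\Delta_{t_j}-\Delta_{t_{j-1}}\|_{p,w}^2&\le Cp\,(2^{-j}\tau)^{1-2/p}\big(J_pz(t)+z^*(t)\big)\\
&\le C\de\,2^{-j/2}\big(J_pz(t)+z^*(t)\big).
\end{align*}
By Minkowski's inequality and \eqref{eqweighted},
\[
z(t)\le CJ_pz(t)+C\de z^*(t)+CN^{-1+4\beta}.
\]

Fix $\de$ with $C\de\le1/2$. Taking suprema in time gives $z^*\le CJ_pz+CN^{-1+4\beta}$. By \eqref{eqJ} and Gronwall's lemma,
\[
z(t)\le Ce^{CpT}N^{-1+4\beta}=CN^{-1+(4+CT)\beta}.
\]
Since $\beta$ is arbitrarily small, (iii) follows. \qed

\medskip
{\it Proof of Theorem \ref{th5}.}

By Theorem \ref{th1}, $q=0$. Put $v_t=\int_0^t(q^N_s)^2ds$. The martingales $X^i[q^N]-\xi^i$ are orthogonal and have the same bracket $v_t$. Hence, on an extension of the space,
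\[
X^i_t[q^N]=\xi^i+\tilde W^i(v_t),
\]
where $(\tilde W^i)$ is an $N$-dimensional Brownian motion independent of $(\xi^i)$. Thus $\dot v_t=m_N(v_t)^2$, where $m_N(v)$ is the median of the points $\xi^i+\tilde W^i(v)$.

By the central limit theorem, with probability tending to $1/2$ more than half of the $\xi^i$ exceed $2N^{-3/4}$. With probability tending to one, $|\tilde W^i(v)|\le N^{-3/4}$ for all $i\le N$ and $v\le N^{-2}$. On both events $m_N\ge N^{-3/4}$ on $[0,N^{-2}]$, so $v_t$ reaches $N^{-2}$ by time $N^{-1/2}$.

For small $u$, put $r=(u\log(1/u)/8)^{1/2}$. A Brownian motion started at $0$ stays above $r$ throughout $[u,2u]$ with probability at least
\[
c\,\P(\tilde W^1(u)>r+\sqrt u)=u^{1/16+o(1)}.
\]
One started uniformly on $[0,1]$ does so with probability at least $1-r-C\sqrt u$. So there is $u_0>0$ such that, for $u\le u_0$, one started from $\mu_0$ does so with probability at least $1/2+u^{1/8}$.

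If also $u\ge N^{-2}$, Hoeffding's inequality shows that $m_N>r$ on $[u,2u]$, except with probability at most $e^{-\sqrt N}$. Apply this to the $O(\log N)$ values $u=2^jN^{-2}\le u_0$. With probability tending to one,
\[
m_N(v)^2\ge\frac1{16}\,v\log\frac1v,\qquad N^{-2}\le v\le u_0.
\]
While $v_t$ is in this range, $\log(1/v_t)$ decreases at least exponentially, with rate $1/16$. On the intersection of the above events we therefore have, for large $N$,
\[
v_T\ge\min\big(u_0,\ N^{-2\exp(-(T-N^{-1/2})/16)}\big)\ge N^{-3\exp(-T/16)}.
\]
Since $v_T=\int_0^T|q^N_t-q_t|^2dt$, the proof is complete. \qed

\end{document}
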